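\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathbf{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A Short Proof of the Coherence Thresholds for Training in Sparse Ultra-Wideband Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Raghavan, Hariharan and Sayeed on training-based communication over sparse multipath channels. For signal-to-noise ratio $s\le 1/4$ and coherence dimension $N\ge 3$, we show that the training scheme falls short of coherent capacity by at most $L=2s/(1+\sqrt{1+Ns})$ and by at least $(1-4s)L$. The proof bounds two scalar entropies and completes a square. Setting $N=s^{-\mu}$ then gives: 1) the threshold $\mu=1+2\epsilon$ for coherence level $\epsilon$, and with it the conditions $\mu>1$ and $\mu>3$ for first- and second-order optimality; 2) the three expansions of the original theorem, with exact constants; and 3) a converse for the mutual information itself, where the original argument treats a lower bound on it.
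\end{abstract}

\section{Introduction}
An ultra-wideband transmitter spreads its power over so many dimensions that the signal-to-noise ratio (SNR) in each is close to zero. The receiver can then learn a fading coefficient only if many dimensions share it. Sparse multipath has this effect. The number of independent coefficients grows more slowly than the number of dimensions, so the number $N$ of dimensions per coefficient increases as the SNR $s$ decreases.

In this paper, we revisit the main result of Raghavan, Hariharan and Sayeed \cite[Theorem 1]{rhs}, which determines how fast $N$ must increase for a scheme with one pilot per coefficient to approach coherent capacity. When $N=s^{-\mu}$, the scheme attains the linear term of that capacity exactly for $\mu>1$, and also the quadratic term exactly for $\mu>3$.

These two criteria are due to Verd\'u \cite{verdu}. Zheng, Tse and M\'edard \cite{ztm} introduced the scale of coherence levels between them and weighed pilot energy against estimation error on that scale. As reported in \cite{rhs}, their Lemma 2 gives the same exponents for the coherence time. The proof in \cite{rhs} starts from the worst-case noise bound of M\'edard \cite{medard}, writes it as an exponential integral, and estimates the integral by a tabulated inequality. It next finds the best pilot energy by a concavity check and a quadratic equation, an optimization also carried out by Hassibi and Hochwald \cite{hh}. Finally, it expands the resulting radical in powers of $s$ and $s^\mu$ over four ranges of $\mu$.

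We replace all of these steps by one two-sided inequality. Its information-theoretic ingredients are known, and we derive them in a few lines. The lower estimate is the one-symbol case of a bound of Furrer and Dahlhaus \cite{fd} and Jindal, Lozano and Marzetta \cite{jlm}. The upper estimate is a relaxation of one by Baltersee, Fock and Meyr \cite{bfm}; see also \cite{dim}. That training loses an amount of order $N^{-1/2}$ at fixed SNR was shown by Jindal and Lozano \cite{jl}.

Our contribution is to express both estimates through the signal energy that training wastes. First, this energy is a constant plus a weighted square, so its minimum can be read off. Second, achievability and converse follow from that same identity. Third, the resulting inequality is uniform in $N$, so $\mu$ enters only in a final substitution.

Section~\ref{sec:setup} specifies the channel and the scheme, and Section~\ref{sec:cap} states the results. Section~\ref{sec:disc} treats other ways of defining the rate of the scheme, and Section~\ref{sec:conc} concludes. The proofs are in the Appendix.

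\section{System Setup}
\label{sec:setup}
We use the model of \cite{rhs}, writing $s$ and $N$ for its $\mathsf{SNR}$ and $N_c$. Rates are in nats per dimension; multiplication by $\log_2 e$ converts them to bits. Asymptotic notation refers to $s\to0$, and $f\sim g$ means $f/g\to1$.

\subsection{Sparse Multipath and Block Fading}
Under short-time Fourier signaling, the model splits the signal space into coherence subspaces of dimension $N$. All dimensions of a subspace have the same gain $h\sim\CN(0,1)$. The gains of different subspaces are independent, and neither terminal knows them. Sparsity enters the theorem only through the scaling
\begin{equation}
N\sim s^{-\mu},\qquad \mu>0. \label{scaling}
\end{equation}
This includes $N=s^{-\mu}$ and allows rounding to an integer.

\subsection{Training-Based Communication}
Each subspace has energy $Ns$. One dimension carries a pilot of energy $t\in[0,Ns]$, and the others share the remainder:
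\begin{align}
y_0&=\sqrt t\,h+w_0,\nonumber\\
y_k&=\sqrt\rho\,h x_k+w_k,\qquad \rho=\frac{Ns-t}{N-1},
\end{align}
for $1\le k<N$. The gain, the data symbols $x_k$ and the noise samples are independent $\CN(0,1)$ variables.

The minimum mean squared error estimate of $h$ from the pilot is $\hh=\sqrt t\,y_0/(1+t)$. The estimate and its error are jointly Gaussian and uncorrelated, hence independent, with
\begin{equation}
\E|\hh|^2=1-v,\qquad \E|h-\hh|^2=v=\frac1{1+t}.
\end{equation}
The receiver uses $\hh$ as its channel knowledge for each data symbol. Let $(x,y)$ denote any one of the pairs $(x_k,y_k)$. The average mutual information of the scheme is
\begin{equation}
I_{tr}=\sup_{0\le t\le Ns}\lambda\, I(x;y\mid\hh),\qquad \lambda=1-\frac1N. \label{Itr}
\end{equation}

\begin{rem}
No formula for $I_{tr}$ is given in \cite{rhs}, where both directions of the theorem are argued from a lower bound. Equation (\ref{Itr}) is the standard rate for a receiver that estimates the channel from pilots alone \cite{bfm,dim}. Section~\ref{sec:disc} shows that our proof also covers the lower bound used in \cite{rhs}. It shows as well that, if the receiver may learn the channel from the data, achievability remains true but the converse does not.
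\end{rem}

\section{Ergodic Rate of the Training-Based Scheme}
\label{sec:cap}
The benchmark is the capacity when the receiver knows $h$. At SNR $z\ge0$ it equals
\begin{equation}
C(z)=\E\ln(1+z|h|^2).
\end{equation}
We need only the following properties of this function.

\begin{prp}
\label{prp:C}
The function $C$ is concave, $C(0)=0$, and
\begin{equation}
1-2z\le C'(z)\le1,\qquad z-z^2\le C(z)\le z. \label{Cfacts}
\end{equation}
Moreover, $C(s)=s-s^2+\ord(s^3)$.
\end{prp}
\begin{IEEEproof}
See Appendix~\ref{app:C}.
\end{IEEEproof}

\begin{defn}
Let $0\le\epsilon\le1$. The scheme has \emph{operational coherence level} $\epsilon$ if
\begin{equation}
I_{tr}=C(s)-o(s^{1+\epsilon}). \label{level}
\end{equation}
Level $0$ is first-order optimality, $I_{tr}=s+o(s)$. Level $1$ is second-order optimality, $I_{tr}=s-s^2+o(s^2)$.
\end{defn}

The first lemma places the information carried by one data symbol between two values of $C$, up to simple corrections.

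\begin{lem}
\label{lem:symbol}
For every pilot energy $t$,
\begin{equation}
C(\rho)-\rho v\le I(x;y\mid\hh)\le C\big(\rho(1-v)\big)+(\rho v)^2. \label{symbol}
\end{equation}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:symbol}.
\end{IEEEproof}

The second lemma accounts for the choice of $t$.

\begin{lem}
\label{lem:gap}
If $N\ge3$ and $0<s\le1/4$, then
\begin{equation}
(1-4s)L\le C(s)-I_{tr}\le L, \label{gap}
\end{equation}
where
\begin{equation}
L=\frac{2s}{1+\sqrt{1+Ns}}. \label{L}
\end{equation}
The pilot energy $t=\sqrt{1+Ns}-1$ achieves a rate of at least $C(s)-L$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:gap}.
\end{IEEEproof}

Substituting (\ref{scaling}) into (\ref{L}) gives the main theorem.

\begin{thm}
\label{thm:main}
Let $N\sim s^{-\mu}$ with $\mu>0$, and let $0\le\epsilon\le1$.
\begin{enumerate}
\item[(a)] The scheme has operational coherence level $\epsilon$ if and only if $\mu>1+2\epsilon$. Thus it is first-order optimal exactly when $\mu>1$, and second-order optimal exactly when $\mu>3$.
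\item[(b)] For $\epsilon>0$, the bound $I_{tr}\ge s-\ord(s^{1+\epsilon})$ holds if and only if $\mu\ge1+2\epsilon$.
\item[(c)] If $\epsilon<1$ and $\mu\ge1+2\epsilon$, then
\begin{equation}
I_{tr}\ge s-2s^{1+\epsilon}+o(s^{1+\epsilon}), \label{exp1}
\end{equation}
with equality when $\mu=1+2\epsilon>1$. Furthermore,
\begin{align}
I_{tr}&=s-3s^2+o(s^2) &&\text{if }\mu=3, \label{exp2}\\
I_{tr}&=s-s^2+o(s^2) &&\text{if }\mu>3. \label{exp3}
\end{align}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{rem}
In \cite{rhs}, level $\epsilon$ is written as $s-\ord(s^{1+\epsilon})$, is identified with Verd\'u's criteria at $\epsilon=0$ and $1$, and is paired with the strict inequality $\mu>1+2\epsilon$. The $\ord$ cannot be meant literally in that equivalence: it is vacuous at $\epsilon=0$, and the bound given there for $\mu=3$ already has this form with $\epsilon=1$. Part (a) is the equivalence with the strict threshold and Verd\'u's criteria. Part (b) is the exact equivalence for the literal $\ord$. Part (c) contains the three expansions that \cite{rhs} states as lower bounds.
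\end{rem}

\section{Discussion of Results}
\label{sec:disc}
Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Estimation Error Treated as Noise}
The analysis in \cite{rhs} is based on the effective SNR
\[
K=\frac{\rho(1-v)}{1+\rho v},
\]
written there as $\beta\sigma^2$. The rate $C(K)$ obeys both bounds in (\ref{symbol}). The upper one holds because $K\le\rho(1-v)$. For the lower one, $\E[|h|^2\mid\hh]=v+|\hh|^2$ and Jensen's inequality give
\begin{align*}
C(K)&=\E\ln(1+\rho v+\rho|\hh|^2)-\ln(1+\rho v)\\
&\ge C(\rho)-\rho v.
\end{align*}
The proof of Lemma~\ref{lem:gap} uses no property of $I(x;y\mid\hh)$ other than (\ref{symbol}). Hence Theorem~\ref{thm:main} also holds for $\sup_t\lambda C(K)$. The quantity expanded in \cite{rhs} is $\sup_t\frac\lambda2\ln(1+2K)$. Since $K\le2s$, it differs from $\sup_t\lambda C(K)$ by $\ord(s^3)$, and the theorem holds for it too.

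One may also fix $t$ in (\ref{Itr}) at the maximizer of $K$, as is done in \cite{rhs}. Our converse applies to every $t$. Achievability follows from the preceding paragraph and M\'edard's inequality $I(x;y\mid\hh)\ge C(K)$ \cite{medard}. That inequality holds because, given $\hh$, the best linear estimate of $x$ from $y$ has error variance $(1+\rho v)/(1+\rho v+\rho|\hh|^2)$.

\subsection{Separate versus Joint Processing}
Let $\bx=(x_1,\dots,x_{N-1})$ and $\by=(y_0,\dots,y_{N-1})$. An unrestricted receiver achieves $I_{joint}=\sup_t I(\bx;\by)/N$. The data symbols are independent of one another and of $\hh$, so
\[
I(\bx;\by)\ge\sum_{k=1}^{N-1} I(x_k;y_k\mid\hh).
\]
Every lower bound in Theorem~\ref{thm:main} therefore holds for $I_{joint}$.

The converse does not carry over, as the argument of \cite{jlm} shows. With $t=\rho=s$, the chain rule and Jensen's inequality give
\begin{align*}
I(\bx;\by)&\ge I(\bx;\by\mid h)-I(h;\by\mid\bx)\\
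&=(N-1)C(s)-\E\ln(1+s+s\|\bx\|^2)\\
&\ge NC(s)-s-\ln(1+Ns).
\end{align*}
Thus $I_{joint}$ is second-order optimal for every $\mu>2$. The necessity of $\mu>3$ in \cite{rhs} must accordingly be read as a statement about estimation from pilots alone, as in (\ref{Itr}).

\subsection{Other Non-Peaky Inputs}
Suppose that $x$ has any distribution with $\E|x|^2=1$ and $\E|x|^4\le\kappa$, for a fixed $\kappa\ge2$. Then
\[
\E\ln(1+\rho v|x|^2)\ge\rho v-\kappa(\rho v)^2/2,
\]
so the proof of the upper bound in (\ref{symbol}) goes through with last term $\kappa(\rho v)^2/2$. The factor $1-4s$ in (\ref{gap}) becomes $1-(2+\kappa)s$, for $s\le1/(2+\kappa)$. Optimizing over all such inputs therefore leaves Theorem~\ref{thm:main} unchanged.

\subsection{General Scaling Laws}
Lemma~\ref{lem:gap} assumes no relation between $N$ and $s$. For an arbitrary function $N=N(s)\ge3$, it shows that level $\epsilon$ is attained if and only if $Ns^{1+2\epsilon}\to\infty$.

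\section{Conclusions}
\label{sec:conc}
At low SNR, training costs $2s/(1+\sqrt{1+Ns})$ nats per dimension, up to a factor between $1-4s$ and $1$. The thresholds and constants of \cite[Theorem 1]{rhs} all follow from this expression. The argument relies on the estimation error being Gaussian and independent of the estimate, so other fading laws would need a replacement for Lemma~\ref{lem:symbol}.

\appendix

\subsection{Proof of Proposition~\ref{prp:C}}
\label{app:C}
Put $G=|h|^2$, so that $\E G=1$, $\E G^2=2$ and $\E G^3=6$. Concavity and $C(0)=0$ are inherited from $\ln(1+zG)$. We have $C'(z)=\E[G/(1+zG)]$, and the integrand lies between $G-zG^2$ and $G$. This gives the bounds on $C'$, and integrating them gives those on $C$. The last claim follows from $0\le\ln(1+a)-a+a^2/2\le a^3/3$ with $a=sG$. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:symbol}}
\label{app:symbol}
Let $\ent$ denote differential entropy minus $\ln(\pi e)$. A complex variable of variance $\sigma^2$ has $\ent\le\ln\sigma^2$, with equality if it is circularly symmetric Gaussian about its mean.

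Given $(x,\hh)$, the output $y$ is such a Gaussian, with variance $1+\rho v|x|^2$. Hence
\begin{equation}
I(x;y\mid\hh)=\ent(y\mid\hh)-C(\rho v). \label{split}
\end{equation}
Given $(h,\hh)$, it is again such a Gaussian, with variance $1+\rho|h|^2$. Since conditioning reduces entropy,
\[
\ent(y\mid\hh)\ge C(\rho).
\]
Given $\hh$ alone, it has variance $1+\rho|\hh|^2+\rho v$. Since $\ln(1+a+b)\le\ln(1+a)+b$ for $a,b\ge0$,
\[
\ent(y\mid\hh)\le C\big(\rho(1-v)\big)+\rho v.
\]
Insert these two bounds in (\ref{split}) and use $\rho v-(\rho v)^2\le C(\rho v)\le\rho v$. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:gap}}
\label{app:gap}
Of the energy $s$ per dimension, the part $\lambda\rho(1-v)$ carries data through the known component of the channel. Call the rest
\[
\ell=s-\lambda\rho(1-v).
\]
Let $\tau=\sqrt{1+Ns}-1$, so that $Ns=\tau(\tau+2)$ and $L=2\tau/N$. Using $\lambda\rho=s-t/N$ and $1-v=t/(1+t)$, and completing the square, we get
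\begin{equation}
\ell=\frac{Ns+t^2}{N(1+t)}=L+\frac{(t-\tau)^2}{N(1+t)}. \label{square}
\end{equation}
The first form shows that $\ell\ge sv$. The second shows that $\ell\ge L$, with equality at $t=\tau$.

\emph{Achievability.} Take $t=\tau$, which lies in $[0,Ns]$. Since $\tau(\tau+2)=Ns\ge s(s+2)$, we have $\tau\ge s$ and hence $\rho\le s$. By (\ref{Cfacts}), $z-C(z)$ is nonnegative and nondecreasing. Lemma~\ref{lem:symbol} now gives
\begin{align*}
I_{tr}&\ge\lambda\big[C(\rho)-\rho v\big]=s-L-\lambda\big[\rho-C(\rho)\big]\\
&\ge s-L-\big[s-C(s)\big]=C(s)-L.
\end{align*}

\emph{Converse.} Let $t$ be arbitrary. From $\lambda\rho\le s$, $\rho\le2s$ and $v\le1$ we get $\lambda(\rho v)^2\le2s^2v\le2s\ell$. Concavity and $C(0)=0$ give $\lambda C(z)\le C(\lambda z)$. By Lemma~\ref{lem:symbol}, and because $C'\ge1-2s$ on $[0,s]$,
\begin{align*}
\lambda I(x;y\mid\hh)&\le C(s-\ell)+2s\ell\\
&\le C(s)-(1-4s)\ell\\
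&\le C(s)-(1-4s)L.
\end{align*}
Taking the supremum over $t$ proves (\ref{gap}). \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}
Since $N\to\infty$, Lemma~\ref{lem:gap} applies for small $s$ and gives $C(s)-I_{tr}\sim L$. By Proposition~\ref{prp:C},
\begin{equation}
I_{tr}=s-s^2-(1+o(1))L+\ord(s^3). \label{master}
\end{equation}
Now $Ns\sim s^{1-\mu}$. By (\ref{L}), $L/s$ has a positive limit if $\mu\le1$, while
\[
L\sim2s^{(1+\mu)/2}\qquad\text{if }\mu>1.
\]
Thus $L=o(s^{1+\epsilon})$ exactly when $\mu>1+2\epsilon$, which is (a). For $\epsilon>0$, we have $L=\ord(s^{1+\epsilon})$ exactly when $\mu\ge1+2\epsilon$, which with (\ref{master}) is (b). Inserting $L\sim2s^{(1+\mu)/2}$ in (\ref{master}) gives the three equalities in (c). Finally, if $\mu\ge1+2\epsilon$, then $L\le2\sqrt{s/N}\le(2+o(1))s^{1+\epsilon}$, which gives (\ref{exp1}) for $\epsilon<1$. \hfill\IEEEQED

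\end{document}
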